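# Non-archimedean defect relations beyond Levin's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin proved that a non-archimedean analytic curve in $\mathbb P^n$ has total defect at most $n-1+1/d$ with respect to transverse hypersurfaces of degree $d$. Under the same hypotheses we prove the bound $n-1+1/d^{\rho}$, where $\rho$ is the dimension of the Zariski closure of the curve. For Zariski-general hypersurfaces we remove the term $n-1$ altogether: every nonconstant curve has total defect $O_n((\log d)/d)$, in every characteristic. This is optimal up to the logarithm. When the coefficients can be differentiated independently inside the ground field, we obtain the bound $2n/d$.

## 1. Introduction

Let $K$ be an algebraically closed field, of any characteristic, complete for a non-archimedean absolute value. For an entire function $h=\sum h_jz^j$ put $|h|_r=\max_j|h_j|r^j$. Write an analytic map $f:K\to\mathbb P^N$ as $(f_0,\dots,f_N)$, with entire $f_i$ having no common zero. Put $\|f\|_r=\max_i|f_i|_r$, scaled so that $\|f\|_1\ge1$. For a hypersurface $D=\{Q=0\}$ of degree $d$, set
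$$T_f(r)=\log\|f\|_r,\qquad m_f(r,D)=\log\frac{\|f\|_r^d}{|Q(f)|_r},\qquad \delta_f(D)=\liminf_{r\to\infty}\frac{m_f(r,D)}{d\,T_f(r)}.$$
Let $N_f(r,D)$ be the counting function of the zeros of $Q(f)$, and $N^{(k)}_f(r,D)$ the same function with multiplicities truncated at $k$.

Throughout, $r\ge1$ and implied constants are independent of $r$. **The map $f$ is always nonconstant, and its image lies in none of the target hypersurfaces.**

### Previous results

Let $X\subset\mathbb P^N$ be a variety of dimension $n\ge1$. Let $D_1,\dots,D_q$ be hypersurfaces of degrees $d_i$ in general position with $X$. For $f:K\to X$, one seeks the least $\kappa$ with
$$\sum_i \frac{m_f(r,D_i)}{d_i}\le\kappa\, T_f(r)+O(1).$$

* Ru [Ru], for $X=\mathbb P^n$, and An [An] obtained $\kappa=n$.
* Levin [Le, Theorem 10] obtained $\kappa=n-1+\max_i M/d_i$. Here $M$ is a positive integer such that, for all $|I|=n$, the ideal sheaf of $X\cap\bigcap_{i\in I}D_i$ contains the $M$-th power of its radical. For transverse intersections $M=1$. Levin showed that this is sharp for special hypersurfaces and a map onto a line.
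* Huynh [Hu] obtained $\kappa=n-1/n$ for $n$ transverse hypersurfaces in $\mathbb P^n$, not all hyperplanes, when $f$ does not lie in certain tangent hyperplanes.
* Quang [Qu] and An–Cherry–Phuong [ACP] extended the theorems of An and Levin to subgeneral position.

None of these bounds is below $n-1$. For a single hypersurface in $\mathbb P^N$ with $N\ge2$, they give nothing beyond $\delta_f(D)\le1$.

Over $\mathbb C$, jet differentials give a Second Main Theorem truncated at level one for a general hypersurface of large degree, and hence $\delta_f(D)\le1-1/d$ [HVX, BD]. See [HHMX] for recent work on plane curves, and [CR, HSX] for jet differentials over $K$. Guo, Hou and Xie [GHX] prove hyperbolicity of the complement of almost every complex hypersurface of degree at least $2N+1$, for large $N$. Griffiths' conjecture predicts defects of order $1/d$. To my knowledge, no defect bound tending to zero with $d$ was known for general hypersurfaces with $N\geq 2$, over $K$ or over $\mathbb C$.

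### New results

The first theorem has Levin's hypotheses. We assume $q\ge n$, since otherwise the First Main Theorem already gives $\kappa\le n-1$.

**Theorem A.** *Let $X,D_i,M,f$ be as above. Let $Z$ be the Zariski closure of $f(K)$, and put*
$$\rho=\dim Z,\qquad \theta=\max_{x\in Z}\frac{\operatorname{mult}_xZ}{\deg Z}\le1 .$$
*Then for every $\varepsilon>0$,*
$$\sum_{i=1}^q\frac{m_f(r,D_i)}{d_i}\le\Big(n-1+\theta\max_{|I|=\rho}\prod_{i\in I}\frac{M}{d_i}+\varepsilon\Big)T_f(r)+O(1).$$

Suppose Levin's bound improves on An's, that is, all $d_i>M$. Then our constant is strictly smaller than his unless $Z$ is a line. If $X$ is smooth, $f$ is Zariski dense, and the $D_i$ are transverse of degree $d$, the total defect is at most $n-1+1/(d^n\deg X)$.

The second theorem is our main result.

**Theorem B.** *Let $N,d\ge2$ and put*
$$C(N,d)=43(N+1)^3\lceil\log d\rceil .$$
*There is a nonempty Zariski open set $U_{N,d}$ of hypersurfaces of degree $d$ in $\mathbb P^N$, defined over the prime field, such that for all $D\in U_{N,d}$ and all $f:K\to\mathbb P^N$,*
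$$m_f(r,D)\le C(N,d)\,T_f(r)+O(1).\tag{1}$$
*If $f\wedge f'\not\equiv0$, which is automatic in characteristic zero, then with $k=(N+1)\lceil\log d\rceil-1$,*
$$\big(d-C(N,d)\big)T_f(r)\le N_f^{(k)}(r,D)+O(1).\tag{2}$$
*Consequently, if $D_i\in U_{N,d_i}$ are in general position with $X$, every $f:K\to X$ satisfies*
$$\sum_{i=1}^q\frac{m_f(r,D_i)}{d_i}\le n\max_i\frac{C(N,d_i)}{d_i}\;T_f(r)+O(1).\tag{3}$$

No nondegeneracy of $f$ is required. Levin's example shows that "general" cannot be replaced by "smooth and transverse". Section 6 shows that $C(N,d)$ cannot be replaced by less than $2N-1$ for large $d$. The proof also gives (2) over $\mathbb C$, with the usual error term (§4.7).

The third theorem removes the logarithm under a stronger genericity condition. Call a derivation $\partial$ of $K$ *bounded* if $|\partial a|\le \mathrm{const}\cdot|a|$ for all $a\in K$.

**Theorem C.** *Let $\operatorname{char}K=0$. Let $D_i\subset\mathbb P^N$ be defined by $Q_i=\sum_\alpha a_{i\alpha}X^\alpha$, and put $D=\sum D_i$ and $d=\sum d_i$. Suppose there are bounded derivations $\partial_{i\alpha}$ with $\partial_{i\alpha}a_{j\beta}=\delta_{ij}\delta_{\alpha\beta}$. Then every $f:K\to\mathbb P^N$ satisfies*
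$$(d-2N)\,T_f(r)\le N^{(1)}_f(r,D)-\log r+O(1).$$
*Hence $\sum_i d_i\,\delta_f(D_i)\le2N$, and $\mathbb P^N\setminus D$ is $K$-hyperbolic if $d\ge2N$.*

The degree $2N$ is the one conjectured for generic hypersurfaces by An, Wang and Wong [AWW]. Over the completed field of complex Puiseux series, the hypothesis holds on a metrically open and dense set of coefficients (§5). It never holds over $\mathbb C_p$, and there we do not know how to remove the logarithm from Theorem B.

**Sources of the methods.** Theorem A is a Liouville argument by counting sections, in the spirit of [MR]. Theorem B follows Siu's strategy [Si]: construct one jet differential, then move it by slanted vector fields (see also [Da]). The main new ingredient is a degree bound for the variety of jets of $D$, applied to jets of order about $N\log d$. We also replace vector fields by formal flows, which work in all characteristics. Theorem C adapts the variational method of Clemens, Ein and Voisin [Vo], in its logarithmic form [Ch, PR], with derivations of $K$ in place of families of curves. A similar determinant is used in [GHX].

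## 2. Standard facts

See [HY, Le] for the following.

**(F1)** The norm $|h|_r$ is multiplicative and nondecreasing in $r$, and $T_f(r)\to\infty$. For meromorphic $h\neq0$, Jensen's formula says that $\log|h|_r$ is the counting function of the zeros, minus that of the poles, plus a constant. Thus $m_f(r,D)+N_f(r,D)=dT_f(r)+O(1)$.

**(F2)** If finitely many forms $F_i$ have no common zero on $X$ and $f:K\to X$, then $\max_i|F_i(f)|_r/\|f\|_r^{\deg F_i}$ is bounded below by a positive constant. Hence, for hypersurfaces in general position with $X$, at each $r$ at most $n$ of the $m_f(r,D_i)$ exceed a fixed constant.

**(F3)** The Hasse derivatives, defined by $h(z+t)=\sum_j h^{[j]}(z)t^j$, satisfy $|h^{[j]}|_r\le |h|_r/r^j$.

## 3. Proof of Theorem A

It suffices to bound the upper limit of $\sum_i m_f(r,D_i)/(d_iT_f(r))$. Choose $r_j\to\infty$ realizing it, and take limits along a fixed nonprincipal ultrafilter. For a nonzero form $G$ in the homogeneous coordinate ring of $Z$, put
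$$v(G)=\lim_j\frac{(\deg G)\,T_f(r_j)-\log|G(f)|_{r_j}}{T_f(r_j)}.$$
Since $0<|G(f)|_1\le|G(f)|_r\le\mathrm{const}\cdot\|f\|_r^{\deg G}$, we have
$$0\le v(G)\le\deg G.\tag{4}$$
The rule $v(G/G')=v(G)-v(G')$ defines a real valuation of $K(Z)$, trivial on $K$. Some coordinate, say $X_0$, has $v(X_0)=0$. So $v\ge0$ on the affine coordinate ring of $Z\cap\{X_0\ne0\}$, and $\{v>0\}$ is a prime ideal $\mathfrak p$ of that ring.

Let $Q_i$ define $D_i$, put $a_i=v(Q_i)\in[0,d_i]$, and reorder so that $a_1\ge a_2\ge\cdots$. We must bound $\sum a_i/d_i$. The function $y_i=Q_i/X_0^{d_i}$ lies in $\mathfrak p$ when $a_i>0$. By general position, $a_i=0$ for $i>n$. If $a_n=0$ the sum is at most $n-1$, so assume $a_n>0$. Then $\mathfrak p$ is a closed point $x$ of the finite set $Z\cap D_1\cap\dots\cap D_n$.

Let $(\mathcal O,\mathfrak m)$ be the local ring of $Z$ at $x$, on which $v\ge0$. The ideal $J=(y_1,\dots,y_n)$ satisfies $\mathfrak m^M\subset J\subset\mathfrak m$. The linear combinations of the $y_i$ with coefficients in a general $\rho$-dimensional subspace of $K^n$ generate a reduction of $J$ [Ma, §14]. Taking an echelon basis of this subspace gives generators $u_1,\dots,u_\rho$ of the reduction with
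$$u_j\in Ky_1+\dots+Ky_{n-j+1}.$$
Hence $v(u_j)\ge b_j:=a_{n-j+1}>0$. The Hilbert–Samuel multiplicity $\nu$ of $(u_1,\dots,u_\rho)$ equals that of $J$, so
$$\nu\le M^\rho\operatorname{mult}_xZ .$$

For a positive integer $s$, let $\mathfrak b_s\subset\mathcal O$ be generated by the monomials $u^\gamma$ with $\sum b_j\gamma_j>s$. The completion of $\mathcal O$ is a finite module of rank $\nu$ over $K[[u_1,\dots,u_\rho]]$ [Ma, §14]. It therefore contains a free submodule of rank $\nu$ whose quotient has dimension less than $\rho$. Also $\mathfrak b_s$ contains a power of $(u_1,\dots,u_\rho)$ with exponent $O(s)$. Counting monomials gives
$$\dim_K\mathcal O/\mathfrak b_s\le\frac{\nu\,s^\rho}{\rho!\,b_1\cdots b_\rho}+O(s^{\rho-1}).$$

Every element of $\mathfrak b_s$ has value greater than $s$. By (4), the map $G\mapsto G/X_0^s$ therefore embeds the degree $s$ part of the coordinate ring of $Z$ into $\mathcal O/\mathfrak b_s$. That part has dimension asymptotic to $(\deg Z)s^\rho/\rho!$. Letting $s\to\infty$, we get
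$$b_1\cdots b_\rho\le\nu/\deg Z\le\theta M^\rho .$$

For numbers $t_1,\dots,t_\rho\in[0,1]$ one has $\sum t_j\le\rho-1+\prod t_j$. Apply this to $a_i/d_i$ for $n-\rho<i\le n$, and bound each of the first $n-\rho$ terms by $1$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Put $C=C(N,d)$. If $d\le C$, then (1) and (2) are trivial, so assume $d>C$. Put
$$\ell=\lceil\log d\rceil,\qquad c=(N+1)\ell,\qquad k=c-1,\qquad L=(N+1)c,\qquad \lambda=e(N+1)^2(d\ell)^{1/\ell}.$$
Then $d>c$. Since $d^{1/\ell}\le e$, $\ell^{1/\ell}\le e^{1/e}$ and $4e^{2+1/e}<43$, we have
$$(4k+1)\lambda\le 4c\lambda\le C.\tag{5}$$

### 4.1. The algebraic statement

Let $S$ be the polynomial ring over $K$ in the $L$ variables $\xi_{ij}$, for $0\le i\le N$ and $0\le j\le k$. Every variable has degree one. Put
$$R=S[t]/(t^c),\qquad x_i=\sum_j\xi_{ij}t^j\in R,\qquad x=(x_0,\dots,x_N).$$
Write $\xi_{\bullet j}=(\xi_{0j},\dots,\xi_{Nj})$. For a form $Q$ of degree $d$, expand
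$$Q(x)=E_0+E_1t+\dots+E_kt^k,\qquad\text{and put}\qquad I=(E_0,\dots,E_k)\subset S.$$
Each $E_j$ is homogeneous of degree $d$. It has weight $j$ if $\xi_{ih}$ is given weight $h$. Define the homogeneous ideal
$$I^{\langle\mu\rangle}=\{P\in S:\ P\in I^\mu S[1/\xi_{i0}]\ \text{ for all } i\}.$$

**Proposition 1.** *There are an integer $\mu\ge1$ and a nonempty Zariski open set $U$ of forms of degree $d$, defined over the prime field, with the following property. Let $Q\in U$. Let $\xi^*\in K^L$ satisfy $Q(\xi^*_{\bullet0})\ne0$ and $\xi^*_{\bullet0}\wedge\xi^*_{\bullet1}\ne0$. Then some homogeneous $P\in I^{\langle\mu\rangle}$ has $\deg P\le C\mu$ and $P(\xi^*)\ne0$.*

The proof occupies §§4.2–4.5. It is valid over any algebraically closed field.

### 4.2. The degree of the jet variety

Suppose $Q$ defines a smooth hypersurface. Let $Y^\circ$ be the subscheme of $\{\xi_{\bullet0}\ne0\}\subset\mathbb A^L$ defined by $I$. We have $E_0=Q(\xi_{\bullet0})$, and for $j\ge1$,
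$$E_j=\nabla Q(\xi_{\bullet0})\cdot\xi_{\bullet j}+(\text{a polynomial in }\xi_{\bullet0},\dots,\xi_{\bullet,j-1}).\tag{6}$$
So $Y^\circ$ is an iterated affine bundle over the punctured cone $\{Q=0\}\setminus\{0\}$. It is smooth and irreducible of codimension $c$. Its closure $Y$ is a cone.

Bézout's theorem gives $\deg Y\le d^c$, which is too weak for us. In the following bound the exponent of $d$ does not depend on $c$.

**Lemma 2.** $\deg Y\le(d\ell)^{N+1}(N+1)^c$.

*Proof.* A general affine subspace $\Pi$ of dimension $c$ meets $Y$ in $\deg Y$ distinct points, all in $Y^\circ$. These are isolated solutions of $E_0=\dots=E_k=0$ on $\Pi$. The $c$ variables $\xi_{ij}$ with $j<\ell$ are coordinates on $\Pi$, and the other variables restrict to affine-linear functions of them.

For $1\le j<\ell$, substitute $\xi_{ij}=p_{ij}(u_{ij})$, where $p_{ij}$ is a general polynomial of degree $j$ in a new variable $u_{ij}$. Each of our points has $((\ell-1)!)^{N+1}$ distinct preimages, and all of them are isolated solutions of the new system.

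Every $\xi_{ij}$, including those with $j\ge\ell$, now has degree at most $1$ in $\xi_{\bullet0}$ and at most $j$ in $u$. Hence $E_j$ has bidegree at most $(d,j)$. Apply Bézout's bound for isolated solutions on $\mathbb P^{N+1}\times\mathbb P^{c-N-1}$ [Fu, §12.2]. The number of isolated solutions is at most the coefficient of $H_1^{N+1}H_2^{c-N-1}$ in $\prod_{j=0}^{k}(dH_1+jH_2)$. This coefficient is at most $d^{N+1}\prod_{j=0}^k(1+j)=d^{N+1}c!$. Therefore
$$\deg Y\le\frac{d^{N+1}\,c!}{((\ell-1)!)^{N+1}}=(d\ell)^{N+1}\frac{c!}{(\ell!)^{N+1}}\le(d\ell)^{N+1}(N+1)^c,$$
by the multinomial theorem. ∎

### 4.3. A first polynomial

**Lemma 3.** *Let $Q$ define a smooth hypersurface. For all large $\mu$, the ideal $I^{\langle\mu\rangle}$ contains a nonzero form of degree $m=\lfloor\lambda\mu\rfloor$.*

*Proof.* After permuting coordinates, $\partial Q/\partial X_0$ does not vanish identically on $\{Q=0\}$. For $h=(h_0,\dots,h_k)$, let $\xi+h$ denote the result of adding $h_j$ to $\xi_{0j}$ for each $j$. On a form $P$ of degree $m$ impose the following conditions: for every $|\gamma|<\mu$, the coefficient of $h^\gamma$ in $P(\xi+h)$ vanishes on $Y$.

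The Hilbert function $H_Y$ is nondecreasing, so the number of linear conditions is at most
$$\binom{\mu+c-1}{c}H_Y(m)\sim\frac{\mu^c}{c!}\cdot\frac{(\deg Y)\,m^{L-c-1}}{(L-c-1)!}.$$
The number of unknowns is asymptotic to $m^{L-1}/(L-1)!$. The ratio of these quantities tends to
$$\frac{\deg Y}{\lambda^c}\binom{L-1}{c}<\frac{(d\ell)^{N+1}(N+1)^c\,\big(e(N+1)\big)^c}{\lambda^c}=1.$$
So a nonzero solution $P$ exists for large $\mu$.

Choose $y_0\in Y^\circ$ at which $(\partial Q/\partial X_0)(\xi_{\bullet0})\neq0$. By (6), the matrix $(\partial E_j/\partial\xi_{0j'})$ is triangular and invertible at $y_0$. Thus the map $Y^\circ\times\mathbb A^c\to\mathbb A^L$, $(y,h)\mapsto y+h$, is étale at $(y_0,0)$, and near that point it pulls $I$ back to $(h_0,\dots,h_k)$. Our conditions therefore imply that $P\in I^\mu$ near $y_0$.

Each $I^j/I^{j+1}$ is locally free on the integral scheme $Y^\circ$, so a section vanishing near $y_0$ vanishes everywhere. Induction on $j$ gives $P\in I^\mu$ on all of $\{\xi_{\bullet0}\ne0\}$. ∎

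### 4.4. Interpolation on a jet

For a coefficient vector $b=(b_\alpha)_{|\alpha|=d}$, write $Q_b=\sum b_\alpha X^\alpha$. Put
$$W=\xi_{00}\xi_{11}-\xi_{01}\xi_{10},\qquad w=W^{2k},\qquad \mathfrak n=(x_0,\dots,x_N)\subset R.$$
Thus $\deg w=4k$. An asterisk denotes evaluation at $\xi^*$.

**Lemma 4.**

1. *We have $w\in\mathfrak n^k$. Every element of $w\,\mathfrak n^{d-k}$ that is homogeneous of degree $g$ in $\xi$ equals $Q_b(x)$ for some $b$ whose entries are forms in $S$ of degree $g-d$.*
2. *Suppose $W^*\ne0$, and let $b^*$ be a constant vector with $Q_{b^*}(x^*)=0$ in $K[t]/(t^c)$. Then there is a vector $b$, with entries in $S$ of degree at most $4k$, such that $Q_b(x)=0$ and $b(\xi^*)=b^*$.*

*Proof.* Put $\Lambda_0=\xi_{11}X_0-\xi_{01}X_1$ and $\Lambda_1=\xi_{00}X_1-\xi_{10}X_0$. Then
$$\Lambda_0(x)=W+O(t^2),\qquad\Lambda_1(x)=Wt+O(t^2).$$
Invert $W$ and set $t=W\tau$. The series $\Lambda_0(x)/W=1+O(\tau^2)$ and $\Lambda_1(x)/W^2=\tau+O(\tau^2)$ have coefficients in $S$. Hence the elements
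$$\Lambda_0(x)^{k-i}\Lambda_1(x)^i/W^{k+i}=\tau^i+O(\tau^{i+1}),\qquad0\le i\le k,$$
form an $S$-basis of $S[\tau]/(\tau^c)$. So $wt^j=W^{2k+j}\tau^j$ is an $S$-linear combination of the $\Lambda_0(x)^{k-i}\Lambda_1(x)^i$.

It follows that every element of $wR$ is the value at $(x_0,x_1)$ of a binary form of degree $k$ over $S$. Multiplying by monomials of degree $d-k$ and taking homogeneous components proves part 1.

In particular, for each $|\gamma|=k$ there is a binary form $G_\gamma(X_0,X_1)$ of degree $k$, with coefficients of degree $4k$, such that $wX^\gamma-G_\gamma$ vanishes at $x$. The form $\Lambda_1^{k+1}$ also vanishes at $x$, and its coefficients have degree $k+1\le4k$. For part 2 it suffices to show that $Q_{b^*}$ lies in the ideal of $K[X]$ generated by the specializations of these forms. Indeed, the same combination of the unspecialized forms then gives $Q_b$.

Since $w^*\ne0$, the relations $w^*X^\gamma-G_\gamma^*$ let us lower the degree of any monomial in $X_2,\dots,X_N$. So they reduce $Q_{b^*}$ to a binary form vanishing at $x^*$. Write this form in the basis $\Lambda_0^*,\Lambda_1^*$. As $\Lambda_0^*(x^*)$ is a unit and $\Lambda_1^*(x^*)$ has order one in $t$, the form is divisible by $(\Lambda_1^*)^{k+1}$. ∎

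### 4.5. Proof of Proposition 1

**The open set.** Let $a=(a_\alpha)$ be indeterminates and put $A=S[a]$. Define the ideals $\mathcal I$ and $\mathcal I^{\langle\mu\rangle}$ of $A$ as in §4.1, using the universal form $Q_a$.

Let $\mathbb F$ be the prime field. The generic hypersurface is smooth, so Lemma 3 applies over the algebraic closure of $\mathbb F(a)$. The formation of $I^{\langle\mu\rangle}$ commutes with field extension, so there is a nonzero solution over $\mathbb F(a)$. Clearing denominators gives an integer $\mu$ and a polynomial
$$0\ne P_0\in\mathcal I^{\langle\mu\rangle}\cap\mathbb F[a,\xi],$$
homogeneous of degree $m\le\lambda\mu$ in $\xi$. Let $U=\{a^*\ne0:P_0(a^*,\cdot)\ne0\}$.

Fix $a^*\in U$ and $\xi^*$ as in the proposition. After relabelling the coordinates, $W^*\ne0$. Let $\sigma$ be the multiplicity of $P_0$ at $(a^*,\xi^*)$, in all the variables. Since $P_0(a^*,\cdot)$ is nonzero of degree $m$, we have $\sigma\le m$.

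Choose a vector on which the initial form of $P_0$ at this point is nonzero, and write it as $(\dot a,w^*\eta)$ with $\eta\in K^L$. Regard $\eta$ as an element of $(K[t]/(t^c))^{N+1}$. We now construct a formal flow that preserves $\mathcal I$ and has this velocity at $(a^*,\xi^*)$.

**The flow.** Since $Q_{a^*}(x^*)$ is a unit, there is $u\in K[t]/(t^c)$ with
$$Q_{\dot a}(x^*)+w^*\,\nabla Q_{a^*}(x^*)\cdot\eta=u\,w^*\,Q_{a^*}(x^*).\tag{7}$$

Let $s$ be a new variable. For $|\alpha|=d$ and $1\le j\le d$, the coefficient of $s^j$ in $(x+sw\eta)^\alpha$ is homogeneous of degree $d+j(4k-1)$. It lies in
$$w^j\mathfrak n^{d-j}\subset w\,\mathfrak n^{d-1}\subset w\,\mathfrak n^{d-k}.$$
Also $uwx^\alpha\in w\,\mathfrak n^{d-k}$. By Lemma 4(1) there are square matrices $B_j$ and $B'$ over $S$, with entries of degrees $j(4k-1)$ and $4k$ respectively, such that, identically in $a$,
$$Q_a(x+sw\eta)=Q_{B(s)a}(x),\qquad uw\,Q_a(x)=Q_{B'a}(x),\qquad\text{where } B(s)=1+\sum_{j=1}^ds^jB_j.$$

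By (7), the vector $b^*=\dot a+B_1^*a^*-B'^*a^*$ satisfies $Q_{b^*}(x^*)=0$. Lift it to a vector $b$ by Lemma 4(2). Define a $K$-algebra homomorphism $\varphi:A\to A[[s]]$ by
$$\varphi(\xi)=\xi+sw\eta,\qquad\varphi(a)=B(s)^{-1}(a+sB'a+sb).$$
It has three properties.

* **(i)** We have $Q_{\varphi(a)}(x+sw\eta)=Q_{a+sB'a+sb}(x)=(1+suw)\,Q_a(x)$. Hence $\varphi$ maps $\mathcal I^\mu$ to series with coefficients in $\mathcal I^\mu$.
* **(ii)** If $F\in A$ has degree at most $g$ in $\xi$, the coefficient of $s^j$ in $\varphi(F)$ has degree at most $g+4kj$ in $\xi$. This holds for the generators $a_\alpha$ and $\xi_{ih}$, and so in general.
* **(iii)** At $(a^*,\xi^*)$, the pair $(\varphi(a),\varphi(\xi))$ takes the value $(a^*,\xi^*)+s(\dot a,w^*\eta)+O(s^2)$.

**Conclusion.** Let $P_1$ be the coefficient of $s^\sigma$ in $\varphi(P_0)$. For each $i$ there is $\nu$ with $\xi_{i0}^\nu P_0\in\mathcal I^\mu$, and $\varphi(\xi_{i0})$ is invertible in $A[1/\xi_{i0}][[s]]$. So (i) gives $P_1\in\mathcal I^{\langle\mu\rangle}$.

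By (ii) and (5), the degree of $P_1$ in $\xi$ is at most $m+4k\sigma\le(4k+1)m\le C\mu$. By (iii), $P_1(a^*,\xi^*)$ is the value of the initial form of $P_0$ on $(\dot a,w^*\eta)$, which is nonzero. Take for $P$ a homogeneous component of $P_1(a^*,\cdot)$ that does not vanish at $\xi^*$. ∎

### 4.6. Deduction of Theorem B

Let $U_{N,d}$ be the image of $U$ in the projective space of hypersurfaces. Let $Q\in U$ and $g=Q(f)$.

First suppose $f\wedge f'\not\equiv0$. Put $jf=(f_i^{[h]})_{i\le N,\,h\le k}$, so that $E_h(jf)=g^{[h]}$. Choose $z_0$ at which neither $g$ nor $f\wedge f'$ vanishes. Proposition 1, applied to $\xi^*=jf(z_0)$, gives a form $P$ of degree $m'\le C\mu$ for which the entire function $\Phi=P(jf)$ is not identically zero. For a large $\nu$ and every $i$ there is an identity
$$\xi_{i0}^\nu P=\sum_{|\gamma|=\mu}A_{i\gamma}E^\gamma,\tag{8}$$
with $A_{i\gamma}$ homogeneous of degree $\nu+m'-d\mu$. We substitute $jf$ into (8) and use the result twice.

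Given $r$, choose $i$ with $|f_i|_r=\|f\|_r$. By (F3),
$$\log|\Phi|_r\le(m'-d\mu)T_f(r)+\mu\log|g|_r+O(1).$$
Given $z$, choose $i$ with $f_i(z)\ne0$. Then
$$\operatorname{ord}_z\Phi\ge\mu\max(0,\operatorname{ord}_zg-k).\tag{9}$$
By Jensen's formula, (9) gives
$$\log|\Phi|_r\ge\mu\log|g|_r-\mu N_f^{(k)}(r,D)+O(1).$$
Comparing the two bounds and dividing by $\mu$ proves (2). Inequality (1) then follows from (F1).

Now suppose $f\wedge f'\equiv0$. Since the $f_i$ have no common zero, $f'=\psi f$ with $\psi$ entire. By (F3), $|\psi|_r\le1/r$, so $\psi=0$. Hence $K$ has characteristic $p>0$ and $f(z)=\tilde f(z^p)$. Repeating this, we reach $f(z)=\tilde f(z^{p^s})$ with $\tilde f\wedge\tilde f'\not\equiv0$. Inequality (1) for $\tilde f$ at radius $r^{p^s}$ is (1) for $f$ at radius $r$.

Finally, (3) follows from (1) and (F2). ∎

### 4.7. The complex case

**Corollary 5.** *Let $D\in U_{N,d}(\mathbb C)$, and let $f:\mathbb C\to\mathbb P^N$ be a nonconstant holomorphic curve not contained in $D$. Then, for $r$ outside a set of finite measure,*
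$$\big(d-C(N,d)\big)T_f(r)\le N^{(k)}_f(r,D)+O\big(\log^+T_f(r)+\log r\big).$$

*Proof.* Take $m'$ as in §4.6, and let $V$ be the degree $m'$ part of $I^{\langle\mu\rangle}$. The unipotent group $G=1+t\,\mathbb C[t]/(t^c)$ acts on jets by multiplication. It fixes $\xi_{\bullet0}$ and preserves $I$, so it acts on $V$. The elements vanishing on $G\cdot jf(\mathbb C)$ form a proper invariant subspace $V_0$. Choose $P$ representing a nonzero fixed vector of $V/V_0$. Then $\Phi=P(jf)\not\equiv0$, and $P(j(f/f_i))=\Phi/f_i^{m'}$ whenever $f_i\not\equiv0$.

At a point where $|f_i|$ is maximal, substitute $j(f/f_i)$ into (8). This gives
$$\log|\Phi/g^\mu|\le(m'-d\mu)\log\|f\|+O\Big(1+\sum_{h}\sum_{j\le k}\log^+|h^{(j)}/h|\Big),$$
where $h$ runs over the nonzero functions $f_l/f_i$ and $g/f_i^d$. Average over $|z|=r$. The logarithmic derivative lemma, Jensen's formula and (9) give the result. ∎

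## 5. Proof of Theorem C

The $a_{i\alpha}$ are algebraically independent over $\mathbb Q$, as one sees by differentiating a relation of least degree. Hence $D$ has simple normal crossings.

A bounded derivation $\partial$ acts on entire functions coefficientwise, and $|\partial h|_r=O(|h|_r)$. The derivation $\partial+(\partial z_0)\frac d{dz}$ kills $z-z_0$. Therefore, for $h\neq 0$,
$$\frac{\partial h+(\partial z_0)h'}{h}\quad\text{has no pole at }z_0.\tag{10}$$
Put $g_i=Q_i(f)$ and $g=\prod g_i$. Then
$$\partial_{i\alpha}g_j=\delta_{ij}f^\alpha+\nabla Q_j(f)\cdot\partial_{i\alpha}f.\tag{11}$$

Call a vector $v$ of $N+1$ entire functions *admissible* if $\|v\|_r=O(\|f\|_r^2)$ and
$$\nabla Q_j(f)\cdot v=\Theta g_j+b_jg_j\quad\text{for all }j.$$
Here the $b_j$ are constants, and $\Theta=\sum c_{i\alpha}\partial_{i\alpha}$ has entire coefficients with $|c_{i\alpha}|_r=O(\|f\|_r)$. By (11), the following vectors are admissible.

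* **(a)** $f_j\,\partial_{i,\beta+e_l}f-f_l\,\partial_{i,\beta+e_j}f$, where $|\beta|=d_i-1$ and the $e_j$ are the unit multi-indices.
* **(b)** $\sum_\alpha a_{i\alpha}\partial_{i\alpha}f$, for each $i$.
* **(c)** $Hf+\sum c_{i\alpha}\partial_{i\alpha}f$, where $H$ is any constant matrix and the constants $c_{i\alpha}$ are defined by $\sum_\alpha c_{i\alpha}X^\alpha=\nabla Q_i(X)\cdot HX$.

These vectors span the whole space over the field of meromorphic functions. Indeed, suppose a linear functional $\omega$ kills them all. By (a), $\omega(\partial_{i\alpha}f)=\psi_if^\alpha$ for some meromorphic $\psi_i$. By (b), $\psi_ig_i=0$, so $\psi_i=0$. By (c), $\omega(Hf)=0$ for all $H$, so $\omega=0$.

Since $f$ and $f'$ are independent, there are admissible $v_1,\dots,v_{N-1}$ with
$$\Delta=\det(f,f',v_1,\dots,v_{N-1})\not\equiv0.$$

For $I\subset\{1,\dots,q\}$ and $J\subset\{0,\dots,N\}$ of the same size, possibly empty, put
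$$F_{IJ}=\det(\partial Q_i/\partial X_j)_{i\in I,\,j\in J}\cdot\prod_{i\notin I}Q_i .$$
These forms have degree $d-|I|$. By transversality they have no common zero in $\mathbb P^N$. Up to sign, $F_{IJ}(f)\Delta/g$ is the determinant obtained from $\Delta$ by replacing the rows indexed by $J$ with the rows
$$\Big(d_i,\ \frac{g_i'}{g_i},\ \frac{\nabla Q_i(f)\cdot v_1}{g_i},\ \dots,\ \frac{\nabla Q_i(f)\cdot v_{N-1}}{g_i}\Big),\qquad i\in I.$$

*Size.* The entries of an old row are bounded by constant multiples of $\|f\|_r,\ \|f\|_r/r,\ \|f\|_r^2,\dots,\|f\|_r^2$. A new row satisfies the same bounds divided by $\|f\|_r$. So the determinant is $O(\|f\|_r^{2N-|I|}/r)$. Choosing $I,J$ by (F2), we get
$$\log|\Delta/g|_r\le(2N-d)T_f(r)-\log r+O(1).$$

*Poles.* Given $z_0$, choose $I,J$ with $F_{IJ}(f(z_0))\ne0$. By (10), adding entire multiples of the second column to the later columns makes them regular at $z_0$. The second column has at most simple poles. So $\Delta/g$ has only simple poles, all at zeros of $g$. Jensen's formula gives
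$$\log|\Delta/g|_r\ge-N_f^{(1)}(r,D)+O(1).$$

The two estimates prove the inequality. The remaining assertions follow from (F1). ∎

**Where the hypothesis holds.** Let $K$ be the completed field of complex Puiseux series in a variable $\pi$. Derivations of $\mathbb C$ act coefficientwise as bounded derivations of $K$. So the hypothesis holds whenever the $a_{i\alpha}$ are algebraically independent complex numbers.

The condition is open. Under a small perturbation the matrix $(\partial_{i\alpha}a_{j\beta})$ stays invertible, and $K$-linear combinations of bounded derivations are bounded.

It is also dense. Given the $a_{i\alpha}$, choose complex numbers $\gamma_{i\alpha}$ that are algebraically independent over the countable field generated by their series coefficients. Then $a_{i\alpha}+\pi^s\gamma_{i\alpha}$ satisfies the hypothesis for every $s$, with the derivations $\pi^{-s}\partial/\partial\gamma_{i\alpha}$.

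## 6. Sharpness

**Theorem A.** Levin's example shows sharpness when $Z$ is a line. The theorem is also sharp for Zariski-dense maps to $\mathbb P^2$, with a smooth conic and a transverse curve of any degree $d$, provided the absolute value is nontrivial.

Take $D_1=\{X_0X_2=X_1^2\}$, and let $D_2$ meet $D_1$ transversally, with $(1:0:0)$ among the intersection points. Let $h$ be a transcendental entire function and put $f=(h^2+z,\,h,\,1)$. Then $f$ is Zariski dense, $T_f(r)=2\log|h|_r+O(1)$, and $Q_1(f)=z$. The form $Q_2$ contains the monomial $X_0^{d-1}X_1$ but not $X_0^d$, so $\log|Q_2(f)|_r=(2d-1)\log|h|_r+O(1)$. Hence
$$\delta_f(D_1)+\delta_f(D_2)=1+\frac1{2d},$$
which is the bound of Theorem A.

**Theorems B and C.** Let $d>4N-4$. The variety of pointed lines in $\mathbb P^N$ has dimension $2N-1$. Let $H$ and $H'$ be its hyperplane and Plücker classes. On the locus where the earlier ones vanish, the $j$-th Taylor coefficient of $Q$ along the line is a section of $(d-2j)H+jH'$. This class is ample for $1\le j\le2N-2$. So some line has contact of order at least $2N-1$ with $D$.

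A general $D$ of this degree contains no line. Parametrizing our line with the contact point at infinity gives
$$T_f(r)=\log r+O(1),\qquad m_f(r,D)\ge(2N-1)T_f(r)+O(1).$$
For $q=1$ this forces equality in Theorem C, up to $O(1)$. Together with Theorem B, it shows that for a general hypersurface of degree $d>4N-4$,
$$\frac{2N-1}{d}\ \le\ \sup_f\delta_f(D)\ \le\ \frac{43(N+1)^3\lceil\log d\rceil}{d}.$$

## References

* [An] T. T. H. An, *A defect relation for non-Archimedean analytic curves in arbitrary projective varieties*, Proc. Amer. Math. Soc. 135 (2007), 1255–1261.
* [ACP] T. T. H. An, W. Cherry, N. V. Phuong, *A non-Archimedean second main theorem for hypersurfaces in subgeneral position*, arXiv:2408.07210.
* [AWW] T. T. H. An, J. T.-Y. Wang, P.-M. Wong, *Non-Archimedean analytic curves in the complements of hypersurface divisors*, J. Number Theory 128 (2008), 2275–2281.
* [BD] D. Brotbek, Y. Deng, *Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree*, Geom. Funct. Anal. 29 (2019).
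* [Ch] X. Chen, *On algebraic hyperbolicity of log varieties*, Commun. Contemp. Math. 6 (2004).
* [CR] W. Cherry, M. Ru, *Rigid analytic Picard theorems*, Amer. J. Math. 126 (2004).
* [Da] L. Darondeau, *Slanted vector fields for jet spaces*, Math. Z. 282 (2016).
* [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
* [GHX] B. Guo, L. Hou, S.-Y. Xie, *Kobayashi hyperbolicity conjecture*, arXiv:2612.13488.
* [HHMX] L. Hou, D. T. Huynh, J. Merker, S.-Y. Xie, *Vanishing of invariant 2-jet differentials and improved hyperbolicity degree bounds in dimension two*, arXiv:2603.14881.
* [HSX] D. T. Huynh, R. Sun, S.-Y. Xie, *Big Picard theorem for jet differentials and non-archimedean Ax–Lindemann theorem*, arXiv:2012.12656.
* [Hu] D. T. Huynh, *A p-adic Second Main Theorem*, arXiv:2405.14197.
* [HVX] D. T. Huynh, D.-V. Vu, S.-Y. Xie, *Entire holomorphic curves into projective spaces intersecting a generic hypersurface of high degree*, Ann. Inst. Fourier 69 (2019).
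* [HY] P.-C. Hu, C.-C. Yang, *Meromorphic Functions over Non-Archimedean Fields*, Kluwer, 2000.
* [Le] A. Levin, *On the p-adic Second Main Theorem*, Proc. Amer. Math. Soc. 143 (2015), 633–640.
* [Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
* [MR] D. McKinnon, M. Roth, *An analogue of Liouville's theorem and an application to cubic surfaces*, Eur. J. Math. 2 (2016).
* [PR] G. Pacienza, E. Rousseau, *On the logarithmic Kobayashi conjecture*, J. Reine Angew. Math. 611 (2007).
* [Qu] S. D. Quang, *Truncated second main theorem for non-Archimedean meromorphic maps*, arXiv:2306.07594.
* [Ru] M. Ru, *A note on p-adic Nevanlinna theory*, Proc. Amer. Math. Soc. 129 (2001), 1263–1269.
* [Si] Y.-T. Siu, *Hyperbolicity of generic high-degree hypersurfaces in complex projective space*, Invent. Math. 202 (2015).
* [Vo] C. Voisin, *On a conjecture of Clemens on rational curves on hypersurfaces*, J. Differential Geom. 44 (1996).
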